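\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{qn}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hyp}{\mathsf{H}}

\begin{document}
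\title{Sharp bounds for the Morse complexity of homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We show that the Morse complexity of the fundamental class of a closed
  locally symmetric manifold $M$ of noncompact type is at least $|\chi(M)|$,
  with equality for all arithmetic hyperbolic manifolds of even dimension at
  least six. For every semisimple group, with or without discrete series,
  characteristic classes of flat bundles give lower bounds on Morse complexity.
  Finally, an even-dimensional negatively curved manifold with cubulated
  fundamental group virtually dominates a product of surfaces. It therefore has
  positive Morse complexity and no open book decomposition.
\end{abstract}
\maketitle

\section{Introduction}

The Morse complexity $\MC(N)$ of a closed manifold $N$ is the least number of critical points of a Morse function on it. Following Gromov \cite[\S8$\frac12$]{GrPC}, one obtains a seminorm on the rational homology of a space $X$ by putting
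\[\MC(\alpha)=\inf\{\MC(N)/d \mid d\ge1,\ f:N\to X,\ f_*[N]=d\alpha\}.\]

Manin, Tshishiku and Weinberger \cite{MTW} proved that this seminorm vanishes in odd degrees. Their main theorem concerns a lattice in a semisimple group with discrete series representations: a homology class of positive degree has positive Morse complexity if it pairs nontrivially with a Matsushima class, that is, a class coming from the compact dual symmetric space. The proof runs through the list of simple groups and does not give an explicit bound. Here we find the sharp bound for fundamental classes, extend the theorem to all semisimple groups, and obtain positivity for classes that the compact dual does not see.

\begin{thmA}\label{A}
  Let $M$ be a closed oriented locally symmetric manifold of noncompact type and of dimension $2k$.
  \begin{enumerate}[(i)]
  \item If $f:N\to M$ is a map from a closed oriented $2k$-manifold, then every Morse function on $N$ has at least $|\deg f|\,|\chi(M)|$ critical points of index $k$. Hence $\MC([M])\ge|\chi(M)|$.
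  \item If $2k\ge6$ and $\pi_1M$ is virtually RFRS, or if $M$ is an arithmetic complex hyperbolic manifold of simplest type, then
  \[\MC([M])=|\chi(M)|.\]
  In particular, this holds for every closed oriented arithmetic real hyperbolic manifold of even dimension at least $6$.
  \end{enumerate}
\end{thmA}

An arithmetic lattice is of \emph{simplest type} if it is defined by a quadratic form over a totally real field or, in the complex hyperbolic case, by a Hermitian form over a CM field. RFRS groups were introduced by Agol \cite{Agol08}; they include the subgroups of right-angled Artin groups.

Gromov already knew that $\MC([M])>0$ when $\chi(M)\ne0$. Part (i) uses his method, which comes from Lusztig \cite{Lusztig}, with a representation that loses nothing. The work is in part (ii). Perfect circle-valued Morse functions, as in \cite{BM}, give the upper bound when they are available, but they are not known to exist on finite covers of hyperbolic manifolds in general. We show instead that handles which cancel algebraically over $\QQ[\pi_1M]$ can be removed from a manifold representing a multiple of $[M]$.

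The next theorem places no restriction on the group, and its proof uses no classification.

\begin{thmA}\label{B}
  Let $G$ be a connected semisimple Lie group with finite center, and let $X$ be a finite complex carrying a flat $G$-bundle. Every rational homology class of $X$ of positive degree which pairs nontrivially with a characteristic class of the bundle has positive Morse complexity.
\end{thmA}

When $G$ has discrete series, every Matsushima class is characteristic \cite[\S3]{MTW}, so this contains the theorem quoted above. A new example is the Euler class of a cocompact lattice in $\SL_{2m}(\RR)$ with $m\ge2$.

Two questions left open in \cite{MTW} are whether even-dimensional negatively curved manifolds have positive Morse complexity (a question of Gromov), and whether classes that die in the compact dual can have it above degree $2$. We answer the second, and we answer the first for \emph{cubulated} groups, meaning groups that act properly and cocompactly on a CAT(0) cube complex. Write $\Sigma$ for the closed oriented surface of genus $2$, and $p^!$ for the homology transfer of a finite cover $p$.

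\begin{thmA}\label{C}
  Let $M$ be a closed oriented negatively curved $n$-manifold with cubulated fundamental group, and let $0\ne\alpha\in H_{2k}(M;\QQ)$ with $k\ge1$. Suppose that either
  \begin{enumerate}[(i)]
  \item $2k=n$ or $2k=n-1$; or
  \item $M$ is a congruence real hyperbolic manifold of simplest type, and $2k<n/3$ or $2k>n/2$.
  \end{enumerate}
  Then there are a finite cover $p:M'\to M$ and a map $g:M'\to\Sigma^k$ with $g_*p^!\alpha\neq0$. Consequently $\MC(\alpha)>0$.
\end{thmA}

The cubulation hypothesis holds for real hyperbolic manifolds of simplest type \cite{BW} and for Ontaneda's Riemannian hyperbolizations \cite{LR}. If $M$ is real hyperbolic and $2k<n$, then all of the classes in Theorem \ref{C} die in the compact dual $S^n$. The closest earlier results on virtual domination that we know of are Sun's for hyperbolic $3$-manifolds \cite{Sun} and Gaifullin's for certain right-angled reflection groups \cite{Gai}.

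\begin{cor}\label{cor:intro}
  A closed oriented negatively curved $2k$-manifold $M$ with cubulated fundamental group has no open book decomposition. If $2k\ge6$, then its middle $L^2$-Betti number satisfies
  \[0<\MC([M])\le b_k^{(2)}(M).\]
\end{cor}

The statement one would most like is that $\MC([M])=|\chi(M)|$ for \emph{every} closed locally symmetric manifold of noncompact type. We prove one inequality in general, but the other only in the cases listed in Theorem \ref{A}(ii). In particular, we do not decide whether $\MC([M])=0$ for irreducible even-dimensional $M$ with $\chi(M)=0$. We also do not know whether the gap in Theorem \ref{C}(ii), or the cubulation hypothesis, can be removed.

\section{Main results}

In this section we prove the lower bounds for flat bundles and reduce everything else to Theorems \ref{thm:upper} and \ref{thm:dom}, which are proved in \S\ref{S:handles} and \S\ref{S:surfaces}. Manifolds are smooth and oriented.

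\subsection{Covers and open books}
Morse complexity is homogeneous and does not increase under maps. If $p$ is a finite cover, then
\begin{equation}\label{eq:cover}
  \MC(p^!\alpha)=\deg p\cdot\MC(\alpha).
\end{equation}
One inequality comes from pulling back representatives and their Morse functions, and the other from $p_*p^!\alpha=\deg p\cdot\alpha$. So we may pass to finite covers freely.

If $M$ is an open book, then its cyclic covers branched along the binding have bounded Morse complexity, and hence $\MC([M])=0$; see \cite[\S2]{MTW}.

\subsection{Lower bounds via Hermitian representations}
Let $N$ be a closed $2k$-manifold, and let $V$ be a flat complex vector bundle on $N$ with a parallel nondegenerate Hermitian form. Split $V$ into positive and negative definite subbundles $V^\pm$, and put $\gamma(V)=\ch V^+-\ch V^-$. The twisted signature theorem \cite{Atiyah,Lusztig,Meyer} says that the signature of $H^k(N;V)$ is $\pm2^k\langle\gamma(V)\hat L(N),[N]\rangle$, where $\hat L=\prod\frac{x_i/2}{\tanh(x_i/2)}$ has constant term $1$. If some Morse function on $N$ has $c_k$ critical points of index $k$, then $\dim H^k(N;V)\le c_k\rk V$. Therefore
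\begin{equation}\label{eq:sig}
  2^k\,|\langle\gamma(V)\hat L(N),[N]\rangle|\le c_k\rk V.
\end{equation}

Let $U$ be a compact simply connected Lie group with an involution $\theta$. The fixed subgroup $K$ is connected, and it is a maximal compact subgroup of the corresponding real form $G\subset U_\CC$. Every real semisimple Lie algebra arises in this way. A homomorphism from a finitely generated group to a finite central quotient of $G$ lifts to $G$ on a subgroup of finite index, because finitely generated linear groups are residually finite.

A unitary representation $V$ of the compact group $\tilde U=U\rtimes\langle\theta\rangle$ gives a representation of $G$. This preserves the Hermitian form $\langle\theta v,w\rangle$, since the adjoint of $g\in G$ is $\theta(g)^{-1}$. The definite summands $V^\pm$ are the eigenspaces of $\theta$. Identify $H^*(BG;\CC)=H^*(BK;\CC)$ with the invariant polynomials on the Lie algebra $\mathfrak k$. Then $\gamma(V)$ is the Taylor series at $0$ of
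\[Z\longmapsto\tr_V(\theta\exp Z),\qquad Z\in\mathfrak k.\]

The following replaces the case-by-case calculations of \cite[\S3]{MTW}. It is close in spirit to Segal's localization of the representation ring at a conjugacy class \cite{Segal}.

\begin{prop}\label{prop:dense}
  For every $\beta\in H^*(BK;\CC)$ and every $k$, there are representations $V_i$ of $\tilde U$ and numbers $a_i\in\CC$ such that $\sum a_i\gamma(V_i)$ agrees with $\beta$ in degrees $\le2k$.
\end{prop}
\begin{proof}
  Let $\tilde U$ act on itself by conjugation. The stabilizer of $\theta$ is $K\times\langle\theta\rangle$, and the tangent space to its orbit is the $(-1)$-eigenspace of $\theta$ on $\mathfrak u$. So $Z\mapsto\theta\exp Z$, for small $Z\in\mathfrak k$, parametrizes a slice, on which $K$ acts by the adjoint action and $\theta$ acts trivially. By the slice theorem there is a smooth class function on $\tilde U$ whose value at $\theta\exp Z$ is $\beta(Z)$ for small $Z$. Its expansion in characters converges in $C^\infty$. Hence the $k$-jet of $\beta$ lies in the closure of the span of the $k$-jets of the $\gamma(V)$. This span is finite-dimensional, so it is closed.
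\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
  Rational characteristic classes depend only on the adjoint bundle. After passing to a finite cover, we may therefore assume that $G\subset U_\CC$ is as above. The cohomology of $BK$ is concentrated in even degrees, so our class $\alpha$ pairs nontrivially with some $\beta\in H^{2k}(BK)$. Choose $V_i$ and $a_i$ as in Proposition \ref{prop:dense}. If $f_*[N]=d\alpha$, then
  \[d\langle\beta,\alpha\rangle=\sum a_i\langle f^*\gamma(V_i)\hat L(N),[N]\rangle.\]
  By \eqref{eq:sig}, $\MC(\alpha)\ge2^k|\langle\beta,\alpha\rangle|/\sum|a_i|\dim V_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
  We may replace $M$ by a finite cover and $N$ by its pullback. Let $\mathfrak p\oplus\mathfrak k$ be the Cartan decomposition of the Lie algebra of isometries of $\tilde M$, and put $q=\dim\mathfrak k$. The adjoint representation and the Killing form give a flat bundle on $M$ of signature $(2k,q)$ whose positive part is $TM$. We may assume that its holonomy lifts to the identity component of $\Spin(2k,q)$.

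  Let $S_1$ be the spinor module of $\RR^{2k}$, of dimension $2^k$, with chirality operator $\omega$. Let $S_2$ be a Clifford module for $\RR^q$. Make $V=S_1\otimes S_2$ a Clifford module for $\RR^{2k+q}$ by letting $v\in\RR^{2k}$ act as $v\otimes1$ and $w\in\RR^q$ as $\omega\otimes w$. Conjugation by $\theta=\omega\otimes1$ is $-1$ on $\RR^{2k}$ and $+1$ on $\RR^q$. So $V$ is a representation of $\Spin(2k+q)\rtimes\langle\theta\rangle$, and
  \[\gamma(V)=\pm\prod_{i=1}^k(e^{x_i/2}-e^{-x_i/2})\cdot\ch S_2=\pm\dim S_2\cdot e(TM)+(\text{higher terms}).\]
  Since $\dim V=2^k\dim S_2$, inequality \eqref{eq:sig} for $f^*V$ reads $|\deg f|\,|\chi(M)|\le c_k$.
\end{proof}

\subsection{Upper bounds via chain complexes}
Define the \emph{split rank} $\rho(A)$ of a matrix $A$ over $\QQ\pi$ to be the largest $m$ such that $uAv$ is the $m\times m$ identity matrix for some matrices $u,v$ over $\QQ\pi$.

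\begin{thm}\label{thm:upper}
  Let $M$ be a closed connected aspherical manifold of dimension $2k\ge6$, with fundamental group $\pi$. Take a handle decomposition with $c$ handles of index $k$, and let $\partial_i$ be the boundary maps of its chain complex over $\ZZ\pi$. Then
  \[\MC([M])\le c-\rho(\partial_k)-\rho(\partial_{k+1}).\]
\end{thm}

To apply this, we compare split rank with the von Neumann rank $\rk^{(2)}$. For a nontrivial finitely generated RFRS group $\pi$, the latter is the rank over the Linnell skew field $\mathcal D$ of $\pi$. We need the following case of a theorem of Kielak \cite[Theorem 5.2]{Kielak}. If a square matrix over $\QQ\pi$ is invertible over $\mathcal D$, then there are a finite index subgroup $\pi'$ and an epimorphism $\psi:\pi'\to\ZZ$ such that the matrix, restricted to $\QQ\pi'$, is invertible over the Novikov ring of $\psi$.

\begin{lem}\label{lem:rfrs}
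  Let $\pi$ be finitely generated and RFRS, let $A$ be a matrix over $\QQ\pi$, and let $\delta>0$. Then $\pi$ has a finite index subgroup $\pi''$ over which the restriction of $A$ has split rank at least $[\pi:\pi''](\rk^{(2)}A-\delta)$. The same then holds for every finite index subgroup of $\pi''$.
\end{lem}
\begin{proof}
  We may assume $\pi\ne1$. Choose a square submatrix of size $\rk^{(2)}A$ which is invertible over $\mathcal D$, and apply Kielak's theorem. The restriction $B$ of this submatrix to $\QQ\pi'$ has size $r=[\pi:\pi']\rk^{(2)}A$. Truncating its Novikov inverse gives a matrix $u$ over $\QQ\pi'$ with $uB=1+E$, where $1\le\psi\le C$ on the support of $E$ for some $C$.

  Restrict further to $\pi''=\psi^{-1}(d\ZZ)$, using coset representatives $t^i$ with $\psi(t)=1$ and $0\le i<d$. The principal submatrix of $1+E$ with $0\le i<d-C$ is unitriangular. So the split rank of $A$ over $\QQ\pi''$ is at least $(d-C)r$, which suffices for large $d$. The last statement follows by restricting an identity $uAv=1$.
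\end{proof}

\begin{cor}\label{cor:l2}
  If $M$ is a closed aspherical manifold of dimension $2k\ge6$ with virtually RFRS fundamental group, then $\MC([M])\le b_k^{(2)}(M)$.
\end{cor}
\begin{proof}
  We have $b_k^{(2)}(M)=c-\rk^{(2)}\partial_k-\rk^{(2)}\partial_{k+1}$. Apply Theorem \ref{thm:upper} to the finite covers given by Lemma \ref{lem:rfrs}, and use \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
  For locally symmetric $M$ we have $b_k^{(2)}(M)=|\chi(M)|$ \cite{Borel}, so the RFRS case follows from part (i) and Corollary \ref{cor:l2}. Arithmetic real hyperbolic manifolds of even dimension are of simplest type, and so are cubulated \cite{BW}. Cubulated hyperbolic groups are virtually special \cite{Agol13}, hence virtually RFRS \cite{HW,Agol08}.

  In the complex hyperbolic case, a finite cover $M'$ carries a holomorphic $1$-form with finitely many zeros; see Llosa Isenrich and Py \cite[\S\S2--3]{LIP}, who build on work of Eyssidieux. Perturb it near its zeros so that they become nondegenerate zeros of a locally holomorphic form, take the real part, and perturb again to make the periods rational. This gives a Morse map $M'\to S^1$ whose critical points all have index $k$, so that there are $|\chi(M')|$ of them. The $d$-fold cyclic covers of $M'$ then have Morse complexity at most $d|\chi(M')|+O(1)$.
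\end{proof}

\begin{qn}
  For a closed locally symmetric manifold, do the split ranks of $\partial_k$ and $\partial_{k+1}$ always approximate their von Neumann ranks in finite covers?
\end{qn}
By Theorem \ref{thm:upper}, a positive answer would give $\MC([M])=|\chi(M)|$ in all even dimensions $\ge6$.

\subsection{Morse complexity in negative curvature}
Theorem \ref{C} is a consequence of the following criterion.

\begin{thm}\label{thm:dom}
  Let $M$ be a closed negatively curved $n$-manifold with cubulated fundamental group. Let $F$ be a closed connected immersed totally geodesic submanifold of positive codimension whose normal bundle has zero rational Euler class. Suppose that $\alpha\in H_{2k}(M;\QQ)$, $k\ge1$, has nonzero intersection number with a class coming from $H_{n-2k}(F;\QQ)$. Then there are a finite cover $p:M'\to M$ and a map $g:M'\to\Sigma^k$ with $g_*p^!\alpha\ne0$.
\end{thm}

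\begin{proof}[Proof of Theorem \ref{C} and Corollary \ref{cor:intro}]
  By Poincar\'e duality, it suffices to show that $H_{n-2k}(M;\QQ)$ is spanned by classes coming from such submanifolds $F$. In case (i), use a point or closed geodesics.

  In case (ii), the normal bundle of a totally geodesic submanifold has a flat orthogonal connection, so its rational Euler class vanishes. If $2k<n/3$, then $H_{n-2k}(M;\QQ)$ is spanned by the fundamental classes of totally geodesic submanifolds, by Bergeron, Millson and Moeglin \cite{BMM}. For $i\le(n-1)/2$, Bergeron and Clozel \cite[Th\'eor\`eme 1.5(2)]{BC} show that the restriction of $H^i(M;\QQ)$ to the family of closed totally geodesic hypersurfaces is injective. Dually, these hypersurfaces carry all of $H_i(M;\QQ)$. This handles $2k>n/2$.

  Now $g_*p^!\alpha$ is a nonzero multiple of $[\Sigma^k]$, and $\MC([\Sigma^k])\ge2^k$ by Theorem \ref{A}(i). So $\MC(\alpha)>0$ by \eqref{eq:cover}. For $\alpha=[M]$ this excludes open books, and Corollary \ref{cor:l2} gives the upper bound in Corollary \ref{cor:intro}.
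\end{proof}

\section{Rational cancellation of handles}\label{S:handles}

We now prove Theorem \ref{thm:upper}. Throughout, $M$ and $\pi$ are as in its statement, $\Lambda=\ZZ\pi$, and $\epsilon=(-1)^k$. A tilde denotes the preimage in the universal cover.

The plan is to join many copies of $M$ in a chain, as in the theory of open books \cite{Wink,Quinn}. Rational cancellation in $M$ produces a large hyperbolic summand in the rational intersection form of the chain. An algebraic trick turns this into an integral summand, which can be removed by surgery.

\subsection{Chains of manifolds}\label{ss:chain}
Call a compact $2k$-manifold $T$ \emph{thin} if it is built from handles of index $<k$. Such a manifold is a stable thickening and has the form $T_0\times[-1,1]$ \cite{WallT}: inductively, each attaching sphere can be pushed into $\partial T_0$ by general position, and its framing destabilizes. Let $\tau$ be the reflection in the second factor. It reverses orientation and is homotopic to the identity.

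Let $N$ be a closed $2k$-manifold containing disjoint thin submanifolds $T$ and $T'$ whose inclusions are $(k-1)$-connected, and let $W$ be the closure of their complement. For even $D$, take $D$ copies of $N\times[0,1]$. Join the upper boundaries of the $i$th and $(i+1)$st copies by $T\times[0,1]$ when $i$ is odd, and by $T'\times[0,1]$ when $i$ is even, attaching one end by the inclusion and the other by $\tau$. The result is an oriented cobordism $V$ with upper boundary
\[N_D=T'\cup W_1\cup W_2\cup\dots\cup W_D\cup T',\]
where each $W_i$ is a copy of $W$. The projections to $N$ extend over $V$ and give a map $N_D\to N$ of degree $D$.

This map is covered by a map of stable tangent bundles, because the gluing map $d\tau\oplus(-1)$ is a half-turn in a trivial plane bundle. We make the same choices on all necks of the same type. The map is also $k$-connected. Indeed, $V$ is obtained from $N_D$ by attaching handles of index $>k$. Up to homotopy, $V$ is also obtained from one copy of $N$ by attaching cells of dimension $\ge k$, and it retracts onto that copy.

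Our first use of chains is to reduce counting handles to computing Euler characteristics.

\begin{lem}\label{lem:count}
  There is a constant $C$, depending only on $M$, such that every $k$-connected map $f:N\to M$ from a closed $2k$-manifold satisfies $\MC(f_*[N])\le\epsilon\chi(N)+C$.
\end{lem}
\begin{proof}
  Let $Y$ be the $(k-1)$-skeleton of a triangulation of $M$. Its inclusion lifts to a $(k-1)$-connected map $Y\to N$. By general position we get two disjoint embedded copies of $Y$, with thin neighborhoods $T$ and $T'$. The complement $W$ is a cobordism which is $(k-1)$-connected relative to either end, and $W$ and both its ends have fundamental group $\pi$.

  By handle trading \cite{WallG}, starting from either end, $W$ has a decomposition with handles of index $k$ and $k+1$ only. The boundary map $\partial:C_{k+1}\to C_k$ is split injective, since by duality the relative cohomology in degree $k+1$ vanishes. So the $k$-handles outnumber the $(k+1)$-handles by
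  \[e=\epsilon\chi(W)=\epsilon\chi(N)-2\epsilon\chi(Y)\ge0.\]
  Let $a$ bound the number of $(k+1)$-handles in both decompositions.

  Suppose we glue $W$ on top of a cobordism $V_0$ which has only $k$-handles, and at least $a$ of them. The new boundary map has the form $(\partial',\partial):C_{k+1}\to C_k(V_0)\oplus C_k$. Since $\partial$ has a left inverse, elementary row operations turn $\partial'$ into a coordinate inclusion, and further ones then clear $\partial$. Realize these operations by handle slides and cancel all the $(k+1)$-handles by the Whitney trick. Thus $V_0\cup W$ has only $k$-handles, and $e$ more of them than $V_0$.

  Start with $V_0=(\partial T'\times[0,1])\mathbin\#a(S^k\times S^k)$ and add $W_1,\dots,W_D$ in turn. We find that $N_D\mathbin\#a(S^k\times S^k)$ has a decomposition with $De+O(1)$ handles as $D\to\infty$. It represents $Df_*[N]$, so $\MC(f_*[N])\le e$.
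\end{proof}

\subsection{A sum of four squares}
We use $\epsilon$-quadratic forms $(F,\lambda,\mu)$ over $\Lambda$ in the sense of Wall \cite[\S5]{Wall}, but allow them to be singular. Thus $\mu$ takes values in $\Lambda/\{w-\epsilon\bar w\}$, and $\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y)$. Write $\Hyp_m$ for the hyperbolic form of rank $2m$.

A \emph{dual system} for $x_1,\dots,x_m$ consists of elements $y_1,\dots,y_m$ with $\lambda(x_i,y_j)=\delta_{ij}$. If $\lambda$ and $\mu$ vanish on the span of the $x_i$, then a dual system can be corrected by elements of this span so that the $x_i$ and $y_i$ span a copy of $\Hyp_m$.

The next lemma is a version, with control on ranks, of Ranicki's theorem that $L_*(\ZZ\pi)\to L_*(\QQ\pi)$ is an isomorphism away from $2$ \cite{Ranicki}. The use of four squares is familiar from Zarhin's trick for abelian varieties.

\begin{lem}\label{lem:squares}
  Let $(F,\lambda,\mu)$ be a quadratic form on a finitely generated free $\Lambda$-module. Suppose that $F$ contains $h$ elements which admit a dual system. Suppose also that $F\otimes\QQ$ is the orthogonal sum of a hyperbolic form and a form $Q$ whose underlying module is a direct summand of $(\QQ\pi)^m$. Then $F^{16}\perp\Hyp_{8m}$ contains $\Hyp_{8h}$.
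\end{lem}
\begin{proof}
  Define an endomorphism $J_0$ of $F\otimes\QQ$ to be $+1$ and $-1$ on two complementary lagrangians of the hyperbolic summand, and $0$ on $Q$. Then $\lambda(J_0x,y)=-\lambda(x,J_0y)$. The form $-Q$ maps isometrically to $\Hyp_m\otimes\QQ$ by $z\mapsto(z,-\frac12\lambda(z,\cdot))$. Let $u_0$ be the composite of this map with the projection to $Q$. Then
  \[\lambda(x,y)+\lambda(J_0x,J_0y)+\lambda(u_0x,u_0y)=0.\]
  Let $q$ be twice a common denominator of $J_0$ and $u_0$, and put $J=qJ_0$ and $u=qu_0$. If $\lambda(z,z)=0$, then $4\mu(z)=\mu(2z)=2\mu(z)$, so $\mu(2z)=0$. It follows that
  \begin{equation}\label{eq:iso}
    q^2\lambda(x,y)+\lambda(Jx,Jy)+\lambda(ux,uy)=0,\qquad q^2\mu(x)+\mu(Jx)+\mu(ux)=0.
  \end{equation}

  Write $q^2-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integer $4\times4$ matrix $b$ with $b^Tb=bb^T=q^2-1$. The $8\times8$ matrix $a=\left(\begin{smallmatrix}0&b^T\\b&0\end{smallmatrix}\right)$ is symmetric, has zero diagonal, and satisfies $a^2=q^2-1$. It acts on $F^8=F\otimes\ZZ^8$, commutes with $J$, and multiplies both $\lambda$ and $\mu$ by $q^2-1$. Define
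  \[\Phi:F^8\to F^8\perp F^8\perp\Hyp_{8m},\qquad\Phi(x)=(x,\,Jx+ax,\,ux).\]

  In $\lambda(\Phi x,\Phi y)$, the cross terms $\lambda(Jx,ay)+\lambda(ax,Jy)$ cancel, because $a$ is self-adjoint and $J$ is skew-adjoint. In $\mu(\Phi x)$, the cross term is
  \[\lambda(Jx,ax)=\sum_{i<j}a_{ij}\bigl(\lambda(Jx_i,x_j)-\epsilon\overline{\lambda(Jx_i,x_j)}\bigr),\]
  which is zero in the target of $\mu$. The remaining terms vanish by \eqref{eq:iso}. So $\lambda$ and $\mu$ vanish on the image of $\Phi$. The $h$ given elements yield $8h$ elements of $F^8$, and their images under $\Phi$ have a dual system in the first summand $F^8$.
\end{proof}

\subsection{The intersection form of a chain}
We will use two facts from surgery theory \cite[\S\S1, 5]{Wall}, neither of which depends on the degree of the map. First, if $N$ is a compact $2k$-manifold with a $k$-connected map to $M$ covered by a stable bundle map, then intersections and self-intersections define a quadratic form on $\pi_{k+1}(M,N)\cong H_k(\tilde N)$. Second, since $k\ge3$, a subform $\Hyp_m$ is carried by a connected summand $m(S^k\times S^k)$ of $N$.

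\begin{proof}[Proof of Theorem \ref{thm:upper}]
  Let $T$ and $T'$ be the unions of the handles of $M$ of index $<k$ and $>k$, respectively. Then $W$ consists of the $c$ handles of index $k$. Put $b=c-\rho(\partial_k)-\rho(\partial_{k+1})$. Fix $r\ge1$, and let
  \[B=W_1\cup\dots\cup W_{2r+2}\subset M_{2r+2}.\]
  Removing the two thin caps does not affect $k$-connectivity, so $H_k(\tilde B)$ carries a quadratic form.

  For $1\le i\le2r+1$, let $P_i$ be $H_k(\tilde W,\partial\tilde T)$ if $i$ is odd and $H_k(\tilde W,\partial\tilde T')$ if $i$ is even. These modules are free of rank $c$, on the cores and the cocores of the handles respectively. Intersection in $\tilde W$ pairs them perfectly.

  Suppose $i$ is odd. The map $H_{k-1}(\partial\tilde T)\to H_{k-1}(\tilde T)$ is an isomorphism, so $\tau$ acts trivially on $H_{k-1}(\partial\tilde T)$. Hence, for $x\in P_i$, the relative classes $x$ in $W_i$ and $-x$ in $W_{i+1}$ have cancelling boundaries. The same holds for even $i$. Choosing lifts on a basis, we get homomorphisms
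  \[\iota_i:P_i\to H_k(\tilde W_i\cup\tilde W_{i+1})\to H_k(\tilde B).\]
  Pull the quadratic form back to $F=P_1\oplus\dots\oplus P_{2r+1}$. The summands $P_i$ and $P_j$ are orthogonal when $|i-j|\ge2$. The summands $P_i$ and $P_{i+1}$ are paired perfectly, since their intersections are counted in $W_{i+1}$. So the pairing between
  \[F_0=P_1\oplus\dots\oplus P_{2r}\quad\text{and}\quad P_2\oplus\dots\oplus P_{2r+1}\]
  is block triangular with invertible diagonal blocks. In particular, a basis of $F_0$ has a dual system in $F$.

  Next we find an isotropic submodule. If $i$ is odd and $x\in P_i$ lies in the image of $\partial_{k+1}$, then $x$ has zero boundary, so $\iota_ix$ comes from $H_k(\tilde W_i)\oplus H_k(\tilde W_{i+1})$. The same holds for even $i$, with $\partial_{k+1}$ replaced by the adjoint of $\partial_k$. But $\lambda$ vanishes on the image of $\bigoplus_jH_k(\tilde W_j)$, because the $W_j$ have disjoint interiors and $\tilde W$ lies in the contractible manifold $\tilde M$. By the definition of split rank, $F_0\otimes\QQ$ therefore has an isotropic free direct summand of rank
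  \[\ell=r\bigl(\rho(\partial_k)+\rho(\partial_{k+1})\bigr)=r(c-b).\]
  A basis of this summand has a dual system in $F\otimes\QQ$, so $F\otimes\QQ\cong(\Hyp_\ell\otimes\QQ)\perp Q$ for some form $Q$. As modules,
  \[Q\oplus(\QQ\pi)^{2\ell}\cong(\QQ\pi)^{2\ell+e},\qquad e=(2r+1)c-2\ell=2rb+c\ge0.\]
  Induction on $t$ gives $Q^t\oplus(\QQ\pi)^{2\ell}\cong(\QQ\pi)^{2\ell+te}$; compare \cite{Lam}. So Lemma \ref{lem:squares} applies to $F^t$ with
  \[h=2rct,\qquad m=2\ell+te.\]

  Let $D=16t(2r+2)$. The chain $M_D$ contains $16t$ copies of $B$ with disjoint interiors and identical bundle data. Hence $F^{16t}$ maps isometrically to $H_k(\tilde M_D)$. By the lemma and the surgery facts above,
  \[M_D\mathbin\#8m(S^k\times S^k)\cong N\mathbin\#8h(S^k\times S^k)\]
  for some closed manifold $N$. Since $M$ is aspherical, $N$ inherits a $k$-connected map to $M$ of degree $D$. For fixed $r$ and $t\to\infty$,
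  \[\epsilon\chi(N)=Dc+16m-16h+O(1)=16t(2rb+3c)+O(1).\]
  Apply Lemma \ref{lem:count}, divide by $D$, and let $t\to\infty$. This gives
  \[\MC([M])\le\frac{2rb+3c}{2r+2}.\]
  The right side tends to $b$ as $r\to\infty$.
\end{proof}

\section{Virtual maps to products of surfaces}\label{S:surfaces}

This section proves Theorem \ref{thm:dom}. We first show that the product of two degree one classes with quasiconvex supports is virtually pulled back from a genus $2$ surface. We then use the cube complex to factor the classes we need into such degree one classes. Cohomology has rational coefficients.

\subsection{Preliminaries on quasiconvex subgroups}
Let $\Gamma$ be a hyperbolic group acting freely and cocompactly on a CAT(0) cube complex $X$, with special quotient. We use the following results.
\begin{enumerate}[(Q1)]
\item Every quasiconvex subgroup is a retract of a finite index subgroup, and so is separable \cite[\S\S6--7]{HW}.
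\item Every product of finitely many cosets of quasiconvex subgroups is closed in the profinite topology \cite[Theorem 1.1]{Min}.
\item For quasiconvex $K,K'$ with intersection $H$, there is a number $L$ with the following property. Suppose $K_1\subset K$ and $K_1'\subset K'$ are finite index subgroups which contain $H$ and contain no element of length $<L$ outside $H$. Then they generate a quasiconvex subgroup isomorphic to $K_1*_HK_1'$ \cite[Theorem 1]{Gitik}.
\item Every quasiconvex subgroup acts cocompactly on a convex subcomplex of $X$, which can be chosen to contain any given ball \cite{Haglund}.
\end{enumerate}

Suppose quasiconvex subgroups $K,K'$ act cocompactly on closed sets $S,S'\subset X$. By properness, $S\cap S'$ is cocompact under the quasiconvex subgroup $K\cap K'$, and $\{g\mid gS\cap S'\ne\emptyset\}$ is a finite union of double cosets $K'gK$. We will often discard some of these double cosets, as follows.

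\begin{lem}\label{lem:sep}
  If finitely many double cosets of quasiconvex subgroups are disjoint from a quasiconvex subgroup $H$, then they are disjoint from some finite index subgroup containing $H$.
\end{lem}
\begin{proof}
  Let $\Delta$ be their union. By (Q2), the set $H\Delta$ is closed, and it does not contain $1$. So it misses a finite index normal subgroup $\Gamma'$. Then $H\Gamma'$ misses $\Delta$.
\end{proof}

Put $I=[-1,1]$. A \emph{$j$-slice} is a quasiconvex subgroup $K$ together with a continuous $K$-invariant map $v:X\to I^j$ that takes values in $\partial I^j$ outside a $K$-cocompact set. Its \emph{support} is a chosen closed, connected, $K$-invariant and $K$-cocompact set $S$ containing $v^{-1}(\operatorname{int}I^j)$.

For a finite index subgroup $\Gamma'$, the map $v$ pulls the generator of $H^j(I^j,\partial I^j)$ back to a compactly supported class on $X/(K\cap\Gamma')$. Summing over sheets gives a class
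\[[v]_{\Gamma'}\in H^j(X/\Gamma').\]
Replacing $K$ by a finite index subgroup multiplies this class by a positive integer. Consequently, for $\Gamma''\subset\Gamma'$, the transfer of $[v]_{\Gamma''}$ is a positive multiple of $[v]_{\Gamma'}$.

Two slices $(v,K)$ and $(v',K')$, with supports $S$ and $S'$, have a product $((v,v'),K\cap K')$. Say that they are in \emph{good position} for $\Gamma'$ if, for all $g\in\Gamma'$,
\begin{gather*}
  gS\cap S\ne\emptyset\ \Rightarrow\ g\in K,\qquad gS'\cap S'\ne\emptyset\ \Rightarrow\ g\in K',\\
  gS\cap S'\ne\emptyset\ \Rightarrow\ g\in(K'\cap\Gamma')(K\cap\Gamma').
\end{gather*}
Then the quotients of the supports embed in $X/\Gamma'$ and meet exactly in the image of $S\cap S'$. It follows that $[v,v']_{\Gamma'}=[v]_{\Gamma'}\cup[v']_{\Gamma'}$. The next lemma is a simple case of the connected intersection theorem of Haglund and Wise \cite{HW2}.

\begin{lem}\label{lem:good}
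  Given two slices, there is a finite index subgroup $\Gamma_0$ with the following property. Every finite index subgroup $\Gamma_1\subset\Gamma_0$ has a finite index subgroup $\Gamma_2\supset K\cap\Gamma_1$ for which the slices are in good position.
\end{lem}
\begin{proof}
  Lemma \ref{lem:sep} with $H=1$ gives a subgroup $\Gamma_0$ satisfying the first two conditions, and these pass to its subgroups. Put $K_1=K\cap\Gamma_1$ and $K_1'=K'\cap\Gamma_1$. Among the double cosets $K_1'gK_1$ with $gS\cap S'\neq\emptyset$, all but $K_1'K_1$ are disjoint from $K_1$. Choose $\Gamma_2$ between $K_1$ and $\Gamma_1$ which misses them. If $k'k\in\Gamma_2$ with $k'\in K_1'$ and $k\in K_1$, then $k'\in\Gamma_2$. This gives the third condition.
\end{proof}

\subsection{From two slices to a surface}
Let $\omega$ be the orientation class of $\Sigma$.

\begin{lem}\label{lem:surface}
  Given two $1$-slices, every finite index subgroup of $\Gamma$ contains a finite index subgroup $\Gamma_3$ for which there is a map $g:X/\Gamma_3\to\Sigma$ with $g^*\omega=[v,v']_{\Gamma_3}$.
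\end{lem}
\begin{proof}
  Take $\Gamma_0$ from Lemma \ref{lem:good}, inside the given subgroup, and replace $K$ and $K'$ by their intersections with $\Gamma_0$. Let $H=K\cap K'$, and take $L$ from (Q3). Since $H$ is separable, there is a finite index subgroup $\Gamma_1$ between $H$ and $\Gamma_0$ with no elements of length $<L$ outside $H$. Take $\Gamma_2$ from Lemma \ref{lem:good}. The groups $K_2=K\cap\Gamma_2$ and $K_2'=K'\cap\Gamma_2$ generate a quasiconvex amalgam $A=K_2*_HK_2'$. By (Q1), some finite index subgroup $\Gamma_3\subset\Gamma_2$ contains $A$ and retracts onto it. The slices remain in good position for $\Gamma_3$. Put $Y=X/\Gamma_3$.

  Define $x:Y\to\RR/2\ZZ$ to be $v$ on the image of $S$ and $1$ elsewhere. Define $x'$ similarly. The map $f=(x,x'):Y\to T^2$ pulls the orientation class back to $[v,v']_{\Gamma_3}$. Consider the cross
  \[C=\{(s,t)\in\RR^2\mid |s|\le\tfrac12\text{ or }|t|\le\tfrac12\}.\]
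  Its image $\Theta\subset T^2$ is the complement of an open square. We claim that the restriction of $f$ to $f^{-1}(\Theta)$ extends to a map $f':Y\to\Theta$.

  Lift $x$ and $x'$ to real functions $\tilde x,\tilde x'$ on $X$, equal to $v$ on $S$ and to $v'$ on $S'$ respectively. They define homomorphisms $\xi,\xi':\Gamma_3\to\ZZ$ by $\tilde x(\gamma z)=\tilde x(z)+2\xi(\gamma)$, and likewise for $\xi'$. Note that $\xi$ vanishes on $K_2$ and $\xi'$ vanishes on $K_2'$. The group $\pi_1\Theta$ is free on the horizontal and vertical circles $a$ and $b$. The formulas
  \[\phi(\kappa)=b^{\xi'(\kappa)}\quad(\kappa\in K_2),\qquad\phi(\kappa')=a^{\xi(\kappa')}\quad(\kappa'\in K_2')\]
  are both trivial on $H$, so they define a homomorphism $\phi:A\to\pi_1\Theta$. Extend it to $\Gamma_3$ using the retraction.

  Let $P=\{|v|\le\frac12\}$ and $P'=\{|v'|\le\frac12\}$. The map $(\tilde x,\tilde x')$ sends $P$ into the vertical strip of $C$ and $P'$ into the horizontal strip. Composing with a lift $C\to\tilde\Theta$ to the universal cover gives a map $\psi:P\cup P'\to\tilde\Theta$. It is $\phi$-equivariant for $K_2$ on $P$ and for $K_2'$ on $P'$.

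  In fact $\psi(\gamma z)=\phi(\gamma)\psi(z)$ whenever $\gamma\in\Gamma_3$ and both $z$ and $\gamma z$ lie in $P\cup P'$. If both lie in $P$, or both in $P'$, this is immediate from good position. If $z\in P$ and $\gamma z\in P'$, then $\gamma=\kappa'\kappa$ with $\kappa\in K_2$ and $\kappa'\in K_2'$. So $\kappa z\in P\cap P'$, and we apply the two equivariance properties in turn. The remaining case is symmetric. Thus $\psi$ extends equivariantly to the closed set $\Gamma_3(P\cup P')$, which is the preimage of $f^{-1}(\Theta)$. Since $\tilde\Theta$ is a contractible manifold and $\Gamma_3$ acts freely, it extends equivariantly to $X$. This proves the claim.

  View $\Sigma$ as the double of $\Theta$. Define $g$ to be $f$, into the first copy of $\Theta$, on $f^{-1}(\Theta)$, and to be $f'$, into the second copy, on the closure of the complement. The two definitions agree on the overlap. Collapsing the second copy into the missing square gives a degree one map $\Sigma\to T^2$, and its composite with $g$ is homotopic to $f$. Hence $g^*\omega=[v,v']_{\Gamma_3}$.
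\end{proof}

For a finite complex $Y$, let $\mathcal S^{2k}(Y)\subset H^{2k}(Y)$ be spanned by the transfers of the classes $g^*(\omega\times\dots\times\omega)$, where $g$ runs over maps from finite covers of $Y$ to $\Sigma^k$. These subspaces are closed under transfer. They are also closed under cup product, since a product of two transfers is a transfer from the fiber product of the two covers.

\begin{cor}\label{cor:prod}
  If $v$ is a product of $2k$ $1$-slices, then $[v]_{\Gamma'}\in\mathcal S^{2k}(X/\Gamma')$ for every finite index subgroup $\Gamma'$.
\end{cor}
\begin{proof}
  By transfer, it is enough to prove this for some finite index subgroup $\Gamma''$ of $\Gamma'$. For $k=1$, use Lemma \ref{lem:surface}. For $k>1$, choose $\Gamma''$ so that $(v_1,v_2)$ and $(v_3,\dots,v_{2k})$ are in good position, and use induction.
\end{proof}

\subsection{Constructing slices}
For a quasiconvex subgroup $H$, let $\Omega_H\subset\partial X$ be the complement of its limit set in the Gromov boundary.

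\begin{lem}\label{lem:slice}
  Let $u:X\cup\Omega_H\to I$ be continuous and $H$-invariant. There is a $1$-slice $(v,K)$ with $K\supset H$ such that, outside an $H$-cocompact subset of $X$, we have $v=u$ wherever $u=\pm1$.
\end{lem}
\begin{proof}
  Fix $o\in X$. We first show that $u$ varies by less than $1$ on every half-space sufficiently far from $Ho$. If not, there are half-spaces whose distances from $Ho$ tend to infinity, containing points $x_n,y_n$ with $|u(x_n)-u(y_n)|\ge\frac12$. Translating by $H$, we may assume that $o$ is a nearest point of $Ho$ to $x_n$. A subsequence of $x_n$ then converges to a boundary point, which lies in $\Omega_H$ by quasiconvexity. The geodesics $[x_n,y_n]$ stay in their half-spaces and so leave every ball. Hence $y_n$ has the same limit, contradicting the continuity of $u$.

  By (Q4), choose an $H$-cocompact convex subcomplex $Z$ containing a large neighborhood of $Ho$. Let $\mathcal A$ be the set of hyperplanes dual to edges with exactly one endpoint in $Z$. It consists of finitely many $H$-orbits. For a hyperplane $w$ disjoint from $Z$, let $w^+$ be the closed half-space it bounds away from $Z$. The sets $w^+$ with $w\in\mathcal A$ cover all cubes disjoint from $Z$, and $u$ varies by less than $1$ on each of them. Let $\mathcal A_\pm$ consist of those $w\in\mathcal A$ for which $u$ takes the value $\pm1$ on $w^+$. Then hyperplanes in $\mathcal A_+$ are disjoint from hyperplanes in $\mathcal A_-$.

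  Hyperplanes are cocompact under their stabilizers, which are therefore quasiconvex. So Lemma \ref{lem:sep} gives a finite index subgroup $\Gamma'\supset H$ with two properties: no hyperplane of $\mathcal B_\pm=\Gamma'\mathcal A_\pm$ meets $Z$, and no hyperplane of $\mathcal B_+$ meets one of $\mathcal B_-$.

  Let $R$ be the component containing $Z$ of the complement of all the hyperplanes in $\mathcal B_+\cup\mathcal B_-$. Its stabilizer $K$ in $\Gamma'$ contains $H$ and acts cocompactly on the convex set $\bar R$, so $K$ is quasiconvex. Let $E_\pm$ be the union of the half-spaces $w^+$ over those $w\in\mathcal B_\pm$ that meet $\bar R$. These sets are closed and $K$-invariant, and their union is $X\setminus R$.

  They are also disjoint. Indeed, two such half-spaces have disjoint boundaries and both miss $Z$. If they met, they would be nested, and the boundary of the inner one could not meet $\bar R$.

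  Choose a continuous $K$-invariant function $v:X\to I$ equal to $\pm1$ on $E_\pm$. Then $(v,K)$ is a $1$-slice. Every $w\in\mathcal A_\pm$ meets $\bar R$, at the midpoint of an edge leaving $Z$, so $w^+\subset E_\pm$. Thus, outside the cubes that meet $Z$, we have $v=u$ wherever $u=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
  By Agol's theorem \cite{Agol13}, after passing to finite covers of $M$ and $F$ we may assume that $\Gamma=\pi_1M$ acts on a cube complex $X$ with special quotient. Let $H=\pi_1F$, a quasiconvex subgroup. The normal exponential map identifies $(\tilde M\cup\Omega_H)/H$ with the normal disk bundle $D$ of $F$.

  Let $z\in H_{n-2k}(F)$ be the class in the statement, and let $\beta\in H^{2k}(D,\partial D)$ be its Poincar\'e dual. The image of $\beta$ in $H^{2k}(D)$ is a product with the Euler class, so it is zero. Hence $\beta=\delta\eta$ for some $\eta\in H^{2k-1}(\partial D)$. An odd-dimensional sphere is rationally an Eilenberg--MacLane space. So, after scaling $z$, we may assume that $\eta$ is induced by a map $\partial D\to\partial I^{2k}$. Extend this to a map $D\to I^{2k}$ which sends a collar into $\partial I^{2k}$.

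  A homotopy equivalence $X/\Gamma\to M$ lifts to an equivariant quasi-isometry, which extends continuously to the boundary. Composing, we get a continuous $H$-invariant map
  \[u:X\cup\Omega_H\to I^{2k}.\]
  Its restriction to $X$ is a $2k$-slice with group $H$, and $[u]_\Gamma$ is the Poincar\'e dual of the image of $z$ in $M$. Thus $\langle[u]_\Gamma,\alpha\rangle\ne0$.

  Apply Lemma \ref{lem:slice} to each coordinate $u_i$ to get $1$-slices $(v_i,K_i)$, and let $v=(v_1,\dots,v_{2k})$. At each point outside some $H$-cocompact set, there is an $i$ with $v_i=u_i=\pm1$. So the linear homotopy from $u$ to $v$ is a homotopy through slices with group $H$, and $(u,H)$ and $(v,H)$ define the same class.

  This class is nonzero, so $v^{-1}(\operatorname{int}I^{2k})$ is nonempty. That set is invariant under $\bigcap K_i$ and lies in an $H$-cocompact set, so $H$ has finite index in $\bigcap K_i$. By Corollary \ref{cor:prod}, we conclude that $[u]_\Gamma\in\mathcal S^{2k}(M)$. Therefore one of the classes spanning $\mathcal S^{2k}(M)$ pairs nontrivially with $\alpha$. This says exactly that $g_*p^!\alpha\ne0$ for some finite cover $p:M'\to M$ and some map $g:M'\to\Sigma^k$.
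\end{proof}

\begin{rmk}
  The torus is cubulated, and its orientation class is a product of two $1$-slices, yet $\MC([T^2])=0$. What fails for it is (Q3): finite index subgroups of the two circle factors never generate a free product.
\end{rmk}

\end{document}
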